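\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\en}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dhat}{\widehat{\operatorname{d}}}
\newcommand{\ca}[1]{\operatorname{ca}\left(#1\right)}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\wk}[2][X]{\operatorname{wk}_{#1}\left(#2\right)}
\newcommand{\wscl}[1]{\overline{#1}^{w^*}}

\begin{document}

\title[The quantitative reciprocal Dunford-Pettis property]{A short proof of the quantitative reciprocal Dunford-Pettis property of $C_0(\Omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Kalenda and Spurn\'y which compares weak non-compactness and non-complete-continuity of operators on $C_0(\Omega)$. The proof treats real and complex scalars together and yields the optimal constants.
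\end{abstract}
\maketitle

\section{Introduction}

An operator between Banach spaces is \emph{weakly compact} if it sends the unit ball to a relatively weakly compact set, and \emph{completely continuous} if it sends weakly Cauchy sequences to norm convergent ones. The \emph{Dunford-Pettis property} of a space $X$ means that, for operators defined on $X$, the first condition implies the second. The \emph{reciprocal Dunford-Pettis property} is the converse implication. Grothendieck \cite{gro} established both properties for $C_0(\Omega)$, where $\Omega$ is locally compact.

These implications can be strengthened to inequalities. This was done for the first one by Ka\v{c}ena, Kalenda and Spurn\'y \cite{qdpp}, and for the second one by Kalenda and Spurn\'y \cite[Theorem 3.1]{rdpp}. The proof in \cite{rdpp} goes through Mackey compactness and a quantitative Arzel\`a-Ascoli theorem, reduces the problem to an $L^1$ space, and then produces in turn disjoint measurable, compact and open sets. It also depends on Grothendieck's weak compactness criterion, on several results of \cite{qdpp}, and on the quantitative Gantmacher theorem of \cite{AC}.

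Kruli\v{s}ov\'a \cite[Theorem 4.1]{kru} used the disjoint open sets of \cite{rdpp} to quantify Pe\l czy\'nski's property (V). More recently, Acuaviva and Nasseri \cite[Theorem 1.5]{AN} showed that, for $T:C(K)\to C(L)$, the distance of $T^*$ from the weakly compact operators is the supremum of $\inf_{\|x\|=1}\|TVx\|$ over all contractions $V:c_0\to C(K)$. (We quote this from \cite[Section 5]{CCN}, where that distance is identified with a de Blasi measure.) For such operators, the sharp lower estimates of $\cc(T)$ and $\cc_{DP}(T)$ by $\omega(T^*)$ given below can also be deduced from their formula.

The purpose of this note is to prove the whole theorem of Kalenda and Spurn\'y without using any of these results. We compare every quantity in the theorem with the infimum of those $c$ for which
$$\|Tf\|\le c\|f\|+\|f\|_{L^2(\lambda)},\qquad f\in C_0(\Omega),$$
holds with some finite measure $\lambda$. When this inequality holds, it gives all the upper estimates. When it fails for every $\lambda$, one short induction produces a sequence of functions which gives all the lower estimates. No disjoint sets are constructed, and only textbook facts are used: the theorems of Riesz, Hahn-Banach, Banach-Alaoglu, Mazur and Eberlein-\v{S}mulyan, and dominated convergence.

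Several ingredients have a history. Inequalities of the above form are a classical description of weakly compact operators on $C(K)$, see \cite{BDS,nic,jar}, and related seminorms appear in the study of measures of weak non-compactness in \cite{HKPP}. The sequence we construct replaces the disjointly supported one which is usually obtained from \cite{gro} and Rosenthal's lemma \cite{ros}. Damping each new term by a factor built from the preceding terms is a device familiar from work on property (V) in algebras where disjoint supports are not available, cf.\ \cite{bou,pfi}. The simplification comes from combining this device with a net indexed by all positive measures and a single weak$^*$ cluster point.

\section{Preliminaries}

Banach spaces are real or complex, and operators are bounded and linear. We keep the notation of \cite{rdpp} and add one auxiliary quantity.

\subsection{Measuring non-compactness of sets and operators}
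For nonempty bounded subsets $A,B$ of a Banach space $X$ put $\dhat(A,B)=\sup_{a\in A}\dist(a,B)$ and
$$\begin{aligned}
\chi_0(A)&=\inf\{\dhat(A,F):F\subset A\mbox{ finite}\},\\
\omega(A)&=\inf\{\dhat(A,K):K\subset X\mbox{ weakly compact}\},\\
\wk{A}&=\sup\{\dist(z,X):z\in\wscl{A}\},
\end{aligned}$$
where the closure is taken in $X^{**}$. If $K\subset X$ is weakly compact and $A\subset K+cB_X$, then the weak$^*$ compact set $K+cB_{X^{**}}$ contains $\wscl A$. Hence
\begin{equation}\label{eq:wk-omega}
\wk{A}\le\omega(A).
\end{equation}
For an operator $T:X\to Y$ we abbreviate $\omega(TB_X)$ to $\omega(T)$ and $\wk[Y]{TB_X}$ to $\wk[Y]{T}$.

\subsection{Measuring non-complete-continuity}
For a bounded sequence $(y_k)$ let $\ca{y_k}=\inf_n\sup_{k,l\ge n}\|y_k-y_l\|$. For $T:X\to Y$ let
$$\begin{aligned}
\cc(T)&=\sup\{\ca{Tx_k}:(x_k)\subset B_X\mbox{ weakly Cauchy}\},\\
\cc_{DP}(T)&=\sup\{\chi_0(TL):L\subset B_X\mbox{ weakly compact}\}.
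\end{aligned}$$
As observed in \cite{rdpp},
\begin{equation}\label{eq:ccdp}
\cc_{DP}(T)\le\cc(T).
\end{equation}
Indeed, if $\chi_0(TL)>r$, one can choose $x_1,x_2,\ldots\in L$ successively so that the points $Tx_k$ have mutual distances greater than $r$. A weakly convergent subsequence of $(x_k)$ then shows that $\cc(T)\ge r$.

\subsection{Measuring domination by a measure}
From now on $\Omega$ is a Hausdorff locally compact space, $X=C_0(\Omega)$, and $T:X\to Y$ is an operator. We identify $X^*$ with the space of finite Radon measures and write $\mu(f)=\int f\,d\mu$. The cone $\M^+$ of non-negative measures in $X^*$ is upward directed by its usual order. For $\lambda\in\M^+$ let $\|f\|_\lambda=\lambda(|f|^2)^{1/2}$.

Define $\theta(T)$ to be the infimum of all $c>0$ for which some $\lambda\in\M^+$ satisfies
\begin{equation}\label{eq:dom}
\|Tf\|\le c\|f\|+\|f\|_\lambda,\qquad f\in X.
\end{equation}
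Taking $\lambda=0$ we see that $\theta(T)\le\|T\|$.

\section{Main results}

\begin{thm}\label{main-t}
For every Hausdorff locally compact space $\Omega$, every Banach space $Y$ and every operator $T$ from $X=C_0(\Omega)$ to $Y$,
$$\wk[Y]{T}\le\cc(T)\le4\wk[Y]{T}.$$
In more detail,
\begin{equation}\label{eq:main}
\begin{aligned}
\tfrac12\wk[Y]{T}\le\wk[X^*]{T^*}&=\omega(T^*)\le\cc_{DP}(T)\\
&\le\cc(T)=2\omega(T^*)=2\wk[X^*]{T^*}\le4\wk[Y]{T}.
\end{aligned}
\end{equation}
\end{thm}

Theorem 3.1 of \cite{rdpp} is the chain \eqref{eq:main} with its first three terms divided by $2\pi$ (by $4$ for real scalars), and with $\cc(T)\le2\omega(T^*)$ in place of the equality. So it is contained in Theorem~\ref{main-t}.

The theorem follows from Propositions~\ref{upper} and~\ref{lower} below. Together with \eqref{eq:wk-omega} they give
$$\theta(T)\le\wk[X^*]{T^*}\le\omega(T^*)\le\theta(T),\qquad\cc(T)=2\theta(T),$$
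as well as $\theta(T)\le\cc_{DP}(T)$ and $\frac12\wk[Y]{T}\le\theta(T)\le2\wk[Y]{T}$. The only remaining inequality in \eqref{eq:main} is \eqref{eq:ccdp}.

Kalenda and Spurn\'y asked whether their constants are optimal. The next example, verified in Section~\ref{sec-exa}, shows that none of the four inequalities in \eqref{eq:main} can be improved.

\begin{example}\label{main-ex}
\begin{enumerate}
\item[(a)] The inclusion $T:c_0\to\ell_\infty$ satisfies
$$\omega(T^*)=\cc_{DP}(T)=1,\qquad\wk[\ell_\infty]{T}=\tfrac12.$$
\item[(b)] The operator $T:C(\en\cup\{\infty\})\to c_0$, $Tf=(f(k)-f(\infty))_k$, satisfies
$$\omega(T^*)=1,\qquad\cc_{DP}(T)=\wk[c_0]{T}=2.$$
\end{enumerate}
\end{example}

\section{Domination and the upper estimates}

\begin{prop}\label{upper}
We have
$$\omega(T^*)\le\theta(T),\qquad\cc(T)\le2\theta(T),\qquad\wk[Y]{T}\le2\theta(T).$$
\end{prop}

\begin{proof}
Let $c>0$ and $\lambda\in\M^+$ satisfy \eqref{eq:dom}. Put $H=L^2(\lambda)$ and let $J:X\to H$ be the natural map.

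Equip $X\oplus H$ with the norm $c\|f\|+\|g\|$. For $y^*\in B_{Y^*}$ the functional $(f,Jf)\mapsto y^*(Tf)$ on the graph of $J$ has norm at most one, by \eqref{eq:dom}. Its Hahn-Banach extension yields
\begin{equation}\label{eq:split}
T^*y^*=\sigma+J^*\varphi\qquad\mbox{for some }\sigma\in cB_{X^*},\ \varphi\in B_{H^*}.
\end{equation}
Since $H$ is reflexive, $J^*B_{H^*}$ is weakly compact. Thus $\omega(T^*)\le c$.

A weakly Cauchy sequence $(f_k)$ in $B_X$ converges pointwise, so it is Cauchy in $H$ by dominated convergence. As $\|Tf_k-Tf_l\|\le2c+\|f_k-f_l\|_\lambda$, we get $\cc(T)\le2c$.

Finally, let $z\in\wscl{TB_X}$ and $\ep>0$. Take a net $(f_i)$ in $B_X$ with $Tf_i\to z$ weak$^*$. Passing to a subnet, assume that $Jf_i\to g$ weakly in $H$. By Mazur's theorem there is $f\in B_X$ with $\|g-Jf\|<\ep$. For $y^*\in B_{Y^*}$, \eqref{eq:split} gives
$$|(z-Tf)(y^*)|=\lim_i|\sigma(f_i-f)+\varphi(Jf_i-Jf)|\le2c+\ep.$$
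Hence $\wk[Y]{T}\le2c$. It remains to take the infimum over $c$.
\end{proof}

\section{Failure of domination and the lower estimates}

\begin{prop}\label{lower}
We have
$$2\theta(T)\le\cc(T),\quad\theta(T)\le\cc_{DP}(T),\quad\theta(T)\le\wk[X^*]{T^*},\quad\theta(T)\le2\wk[Y]{T}.$$
\end{prop}

All four inequalities come from the following lemma. In its proof, each new function has to be placed in the room left by its predecessors, so the measures chosen later must give those predecessors little mass. We achieve this by keeping the functions small with respect to one measure $\nu$, fixed in advance.

\begin{lemma}\label{key}
Let $0<c<\theta(T)$ and $\ep>0$. There are sequences $(f_k)$ in $X$ and $(\mu_k)$ in $T^*B_{Y^*}$ such that $\sum_k|f_k|\le1$ on $\Omega$ and
\begin{equation}\label{eq:key}
|\mu_k(f_k)|>c-\ep,\qquad\sum_{j\ne k}|\mu_k(f_j)|<2\ep\qquad(k\in\en).
\end{equation}
\end{lemma}

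\begin{proof}
For each $\lambda\in\M^+$ the inequality \eqref{eq:dom} fails, so there are $g_\lambda\in X$ of norm one and $\mu_\lambda\in T^*B_{Y^*}$ with
$$|\mu_\lambda(g_\lambda)|>c+\|g_\lambda\|_\lambda.$$
In particular $\|g_\lambda\|_\lambda\le\|T\|$. If $\sigma\in\M^+$ and $\lambda\ge n\sigma$, the Cauchy-Schwarz inequality therefore gives $\sigma(|g_\lambda|)\le\|T\|(\|\sigma\|/n)^{1/2}$. Thus, along the directed set $\M^+$,
\begin{equation}\label{eq:null}
\lim_\lambda\sigma(|g_\lambda|)=0\qquad\mbox{for every }\sigma\in\M^+.
\end{equation}
Let $\nu\in\M^+$ be a weak$^*$ cluster point of the bounded net $(|\mu_\lambda|)_{\lambda\in\M^+}$.

Suppose that $f_j$ and $\mu_j$ have been chosen for $j<k$ and that $h=\sum_{j<k}|f_j|$ satisfies $h\le1$ and $\nu(h)<\ep$. (For $k=1$ we have $h=0$.) Choose $\lambda$ such that
$$|\mu_\lambda|(h)<\ep,\qquad\nu(h+|g_\lambda|)<\ep,\qquad|\mu_j|(|g_\lambda|)<2^{-k}\ep\quad(j<k).$$
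This is possible: the first condition holds for a cofinal set of $\lambda$ by the choice of $\nu$, and the others hold for all large $\lambda$ by \eqref{eq:null}. Set
$$\mu_k=\mu_\lambda,\qquad f_k=(1-h)g_\lambda.$$
Since $|f_k|\le1-h$ and $|f_k|\le|g_\lambda|$, we have $h+|f_k|\le1$ and $\nu(h+|f_k|)<\ep$. So the induction continues, and $\sum_k|f_k|\le1$.

With $h$ and $\lambda$ as in the $k$-th step,
$$|\mu_k(f_k)|\ge|\mu_k(g_\lambda)|-|\mu_k|(h)>c-\ep,\qquad\sum_{j<k}|\mu_k(f_j)|\le|\mu_k|(h)<\ep.$$
The later steps ensure that $\sum_{j>k}|\mu_k(f_j)|\le\sum_{j>k}2^{-j}\ep<\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
We may assume that $\theta(T)>0$. Fix $0<c<\theta(T)$ and $\ep>0$, and take $(f_k)$ and $(\mu_k)$ from Lemma~\ref{key}. Then $\sum_k|\sigma(f_k)|\le\|\sigma\|$ for each $\sigma\in X^*$. So $(f_k)$ is weakly null, and the formula $u_n(\sigma)=\sum_{j\ge n}\sigma(f_j)$ defines a weak$^*$ null sequence $(u_n)$ in $B_{X^{**}}$. By \eqref{eq:key},
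$$\|Tf_k\|>c-\ep,\qquad\|Tf_k-Tf_j\|>c-3\ep\ \ (j\ne k),\qquad|u_n(\mu_k)|>c-3\ep\ \ (k\ge n).$$

The weakly null sequence $f_1,-f_1,f_2,-f_2,\dots$ shows that $\cc(T)\ge2(c-\ep)$.

The set $L=\{0\}\cup\{f_k:k\in\en\}\subset B_X$ is weakly compact. If $F\subset TL$ is finite, then $\dist(Tf_k,F)>c-3\ep$ for large $k$. Hence $\cc_{DP}(T)\ge c-3\ep$.

Let $\Phi$ be a weak$^*$ cluster point of $(\mu_k)$ in $X^{***}$. Then $|\Phi(u_n)|\ge c-3\ep$ for all $n$, whereas $u_n(\sigma)\to0$ for each $\sigma\in X^*$. Hence $\wk[X^*]{T^*}\ge\dist(\Phi,X^*)\ge c-3\ep$.

For the last inequality we use a double limit argument, in the spirit of \cite{AC}. Write $\mu_k=T^*y_k^*$ with $y_k^*\in B_{Y^*}$, and let $y^*$ be a weak$^*$ cluster point of $(y_k^*)$ in $B_{Y^*}$. Fix $n$ with $|u_n(T^*y^*)|<\ep$ and put $z=T^{**}u_n$. The sums $f_n+\dots+f_m$ lie in $B_X$ and converge weak$^*$ to $u_n$, so $z\in\wscl{TB_X}$. Given $y\in Y$, choose $k\ge n$ with $|(y_k^*-y^*)(y)|<\ep$. Then
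$$2\|z-y\|\ge|(z-y)(y_k^*-y^*)|\ge|u_n(\mu_k)|-2\ep>c-5\ep.$$
Hence $2\wk[Y]{T}\ge c-5\ep$.

Letting $\ep\to0$ and $c\to\theta(T)$ proves the proposition, and with it Theorem~\ref{main-t}.
\end{proof}

\section{Proof of Example~\ref{main-ex}}\label{sec-exa}

Denote the unit vectors by $e_k$ and the constant one by $\mathbf1$.

(a) The sequence $e_1,-e_1,e_2,-e_2,\dots$ gives $\cc(T)=2$, so $\omega(T^*)=1$. By \eqref{eq:main} it suffices to show that $\cc_{DP}(T)\le1$ and $\wk[\ell_\infty]{T}\le\frac12$.

Let $L\subset B_{c_0}$ be weakly compact and $\ep>0$. Each $x\in L$ has only finitely many coordinates of modulus at least $\ep$, so $\{y\in L:\|y-x\|\le1+\ep\}$ is a weak neighbourhood of $x$ in $L$. Finitely many of these sets cover $L$, and thus $\chi_0(TL)\le1+\ep$.

Every point of $\wscl{TB_{c_0}}$ has the form $T^{**}u$ with $u\in B_{\ell_\infty}$. It is the weak$^*$ limit in $\ell_\infty^{**}$ of the truncations $(u(1),\dots,u(n),0,0,\dots)$. These all lie within $\frac12$ of $\frac12u\in\ell_\infty$, and hence so does $T^{**}u$.

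(b) This operator is a variant of one used in \cite[Section 3]{CCN}. Inequality \eqref{eq:dom} holds with $c=1$ and with the Dirac measure at $\infty$ as $\lambda$, so $\omega(T^*)\le1$. By \eqref{eq:main} it suffices to show that $\cc_{DP}(T)\ge2$ and $\wk[c_0]{T}\ge2$.

The set $L=\{-\mathbf1\}\cup\{2e_k-\mathbf1:k\in\en\}$ is a weakly compact subset of the unit ball, and $TL=\{0\}\cup\{2e_k:k\in\en\}$ has $\chi_0(TL)=2$. The functions $2(e_1+\dots+e_n)-\mathbf1$ also lie in the unit ball. Their images converge weak$^*$ in $\ell_\infty$ to $2\cdot\mathbf1$, whose distance from $c_0$ is $2$. \qed

\section{Final remarks}

Lemma~\ref{key} also applies to property (V). Following \cite{kru}, let $\uc(T)$ be the supremum of $\ca{Tx_1+\dots+Tx_k}$ over all sequences $(x_k)$ in $X$ such that $\sum_k|x^*(x_k)|\le\|x^*\|$ for every $x^*\in X^*$. The sequence $(f_k)$ of the lemma is of this kind and satisfies $\|Tf_k\|>c-\ep$. Therefore $\omega(T^*)\le\uc(T)$, which is \cite[Theorem 4.1]{kru} with the constant $1$ in place of $\pi$.

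The construction uses the multiplication and the order of $C_0(\Omega)$. It gives no information on the other two questions raised in \cite{rdpp}, which concern general Banach spaces.

\begin{thebibliography}{99}

\bibitem{AN} A. Acuaviva and A. B. Nasseri, \emph{Quantifying (non-)weak compactness of operators on AL- and $C(K)$-spaces}, Proc. Edinburgh Math. Soc. 69 (2026), 1088--1143.

\bibitem{AC} C. Angosto and B. Cascales, \emph{Measures of weak noncompactness in Banach spaces}, Topology Appl. 156 (2009), 1412--1421.

\bibitem{BDS} R. G. Bartle, N. Dunford and J. Schwartz, \emph{Weak compactness and vector measures}, Canad. J. Math. 7 (1955), 289--305.

\bibitem{bou} J. Bourgain, \emph{$H^\infty$ is a Grothendieck space}, Studia Math. 75 (1983), 193--216.

\bibitem{CCN} N. Caro-Montoya, L. M. Casta\~no-Mar\'in and D. N\'u\~nez-Alarc\'on, \emph{Duality of the weak essential norm on spaces of continuous functions}, arXiv:2612.00483.

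\bibitem{gro} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{HKPP} J. Hamhalter, O. F. K. Kalenda, A. M. Peralta and H. Pfitzner, \emph{Measures of weak non-compactness in preduals of von Neumann algebras and JBW$^*$-triples}, arXiv:1901.08056.

\bibitem{jar} H. Jarchow, \emph{On weakly compact operators on $C^*$-algebras}, Math. Ann. 273 (1986), 341--343.

\bibitem{qdpp} M. Ka\v{c}ena, O. F. K. Kalenda and J. Spurn\'y, \emph{Quantitative Dunford-Pettis property}, Adv. Math. 234 (2013), 488--527.

\bibitem{rdpp} O. F. K. Kalenda and J. Spurn\'y, \emph{Quantification of the reciprocal Dunford-Pettis property}, Studia Math. 210 (2012), 261--278.

\bibitem{kru} H. Kruli\v{s}ov\'a, \emph{Quantification of Pe\l czy\'nski's property (V)}, Math. Nachr. 290 (2017), 2909--2924.

\bibitem{nic} C. Niculescu, \emph{Absolute continuity and weak compactness}, Bull. Amer. Math. Soc. 81 (1975), 1064--1066.

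\bibitem{pfi} H. Pfitzner, \emph{Weak compactness in the dual of a $C^*$-algebra is determined commutatively}, Math. Ann. 298 (1994), 349--371.

\bibitem{ros} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\end{thebibliography}

\end{document}
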